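\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathscr B}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Temp}{\mathrm{Temp}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\bv}{\mathbf v}
\newcommand{\tran}{{}^t}
\newcommand{\bs}{\backslash}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
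\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The symplectic spectrum of inner forms]{Speh representations exhaust the symplectic spectrum of every inner form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70, 43A85}
\keywords{Plancherel formula, relative discrete series, Speh representation, quaternionic Hermitian form}

\begin{abstract}
Let $F$ be any local field and let $D$ be a quaternion algebra over $F$, split or not. The nondegenerate Hermitian $n\times n$ matrices over $D$ make up an inner form $X$ of $\Sp_{2n}(F)\bs\GL_{2n}(F)$. We prove that $L^2(X)$ is the direct integral, against the Plancherel measure of $\GL_n(F)$, of the Jacquet--Langlands transfers of the Speh representations $\U(\pi,2)$. The discrete spectrum consists exactly of the transfers for which $\pi$ is square integrable.
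\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $F$ be a local field and let $D$ be a quaternion algebra over $F$. Let $G=\GL_n(D)$, where $n\geq2$, and let $X$ be the space of nondegenerate Hermitian $n\times n$ matrices over $D$. If $D$ is split, then $X=\Sp_{2n}(F)\bs\GL_{2n}(F)$. Otherwise $X$ is $\Sp_n(D)\bs\GL_n(D)$ for nonarchimedean $F$, and the disjoint union of the spaces $\Sp(p,n-p)\bs\GL_n(\mathbb H)$ for $F=\R$. Our main result, Theorem~\ref{thm-main}, is an explicit unitary isomorphism
\begin{equation}\label{eq-main}
L^2(X)\cong\int^\oplus_{\Temp}\U_D(\pi)\,d\mu(\pi).
\end{equation}
Here $\mu$ is the Plancherel measure on the tempered dual $\Temp$ of $\GL_n(F)$, and $\U_D(\pi)$ is the Jacquet--Langlands transfer to $G$ of the Speh representation $\U(\pi,2)$. No condition is imposed on $F$ or on $D$. It follows that the relative discrete series of $X$ are exactly the $\U_D(\delta)$, where $\delta$ is a discrete series representation of $\GL_n(F)$ (Corollary~\ref{cor-disc}).

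Suppose first that $D$ is split. Smith \cite{Sm}, and independently Jacquet in unpublished work, proved that $\U(\delta,2)$ is relatively discrete; in \cite{Sm} the field is $p$-adic with $p$ odd. The converse, and indeed \eqref{eq-main}, was predicted by Sakellaridis and Venkatesh \cite{SV}. Lapid and Offen \cite{LO} proved \eqref{eq-main} for nonarchimedean $F$, and remarked that it should also hold over $\R$ and $\C$. Theirs is the closest earlier result. Over $\R$ and $\C$, the general Plancherel theorem \cite{vdBS,De} decomposes $L^2(X)$, but not in terms of $\GL_n(F)$.

Less was known when $D$ is a $p$-adic division algebra. Verma \cite{Ve18} proved uniqueness of symplectic periods. The distinguished discrete series of $G$ were determined, for odd $p$, by Matringe, S\'echerre, Stevens and Suzuki \cite{MSSS}, and the distinguished tempered representations by Verma \cite{Ve26}. Hironaka \cite{Hi} computed the spherical functions on $X$, and her paper contains a spherical Plancherel formula for $n=2$ due to Komori. The case $n=2$ is essentially that of a quadric, where the theta correspondence is available \cite{GG}. To our knowledge, neither the Plancherel formula nor the discrete spectrum of $X$ had been determined for general $n$. The answer looks different from the split one. For odd $n$ all of the relative discrete series are tempered, and for even $n$ some are complementary series.

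The proof in \cite{LO} uses the parabolic subgroup of type $(n,n)$, which need not transfer to $G$. We instead restrict to the mirabolic subgroup. This reduces both $L^2(X)$ and $L^2(\GL_n(F))$ to one space of Kloosterman integrals on the diagonal torus. We then show, by comparing trace formulas, that the Bernstein centres of the two groups act compatibly on that space. Only functions supported on the open cell need to be transferred, and at the remaining places the fundamental lemma is needed only for split $D$.

Several ideas are borrowed. Beuzart-Plessis \cite{BP} derived the Plancherel formula for Hermitian matrices over a quadratic extension from a comparison of Kuznetsov formulas. The transfer map in Section~\ref{sec-split} goes back to Jacquet and Rallis \cite{JR}. The mirabolic inner product and the exchange of roots appear, for split $D$, in work of Lapid and Mao \cite{LM}. We bound the support of the spectrum by the method of Burger and Sarnak \cite{BS}, with an auxiliary place as in Venkatesh \cite{Vk}. Over archimedean fields we use an $L^2$ version of Jacquet's inversion formula \cite{Ja}. We do not treat the outer forms of $X$, for which $G$ is a unitary group.

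The paper is arranged as follows. Section~\ref{sec-notation} fixes notation, and Section~\ref{sec-speh} describes the representations $\U_D(\pi)$. Section~\ref{sec-kl} studies Kloosterman integrals on $X$. In Section~\ref{sec-main} we deduce the main theorem from four propositions, and then prove them.

\section{Notation and terminology}\label{sec-notation}
Fix a nontrivial unitary character $\psi$ of $F$. Let $|\cdot|$ be the normalized absolute value. Give $F$ the self-dual measure and $F^\times$ the measure $|x|^{-1}dx$. Parabolic induction is normalized and is denoted by $\times$.

\subsection{Hermitian matrices}
Let $C$ be either $D$, with its standard involution, or $F\times F$, with the involution that exchanges the factors. Put $d=\dim_FC$ and $\Trd(c)=c+\bar c$. Give $C$ the measure that is self-dual for $\psi(\Trd(cc'))$. For $g\in M_n(C)$ put $g^*=\tran\bar g$.

Let $J_n$ be the space of matrices $x=x^*$ with diagonal entries in $F$. Let $G_n=\GL_n(C)$ and $X_n=J_n\cap G_n$. The group acts by $x\cdot g=g^*xg$, and we put $R(g)f(x)=f(x\cdot g)$. Let $\Nm$ be the reduced norm of $M_n(D)$, or the product of the two determinants if $C=F\times F$. We write $\nu$ for $|\Nm|$, and also for $|\det|$ on $\GL_m(F)$. Let $\Delta$ be the determinant of a Hermitian matrix. It has degree $n$ and satisfies $\Delta(x\cdot g)=\Nm(g)\Delta(x)$. We use the invariant measures
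\[
|\Delta(x)|^{-\kappa_n}dx\ \text{ on }X_n,\qquad \nu(g)^{-dn/2}dg\ \text{ on }G_n,\qquad \kappa_n=1+\tfrac d2(n-1),
\]
where $dx$ and $dg$ are the product measures in the matrix entries. In characteristic zero put $\langle x,y\rangle=\frac12\Trd(\tr xy)$ for $x,y\in J_n$. The function $\langle x,y^{-1}\rangle$ on $X_n\times X_n$ is $G_n$-invariant.

Let $N=N_n$ be the upper unitriangular subgroup, with the product measure and the character $\psi_N(u)=\psi(\sum_i\Trd u_{i,i+1})$. Let $P=P_n$ be the group of matrices in $G_n$ with last row $(0,\dots,0,1)$. The space $N_n\bs P_n=N_{n-1}\bs G_{n-1}$ has a $P$-invariant measure. Let $T=(F^\times)^n\subset X_n$ be the set of diagonal matrices. The map $(a,u)\mapsto a\cdot u$ identifies $T\times N$ with the \emph{open cell} $X_n^\circ$, on which all leading principal minors are nonzero. The orbits $a\cdot N$ are fibres of these minors, so they are closed in $X_n$.

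We write $G,X,N,\dots$ when $C=D$ and $G',X',N',\dots$ when $C=F\times F$. Thus $X'=\GL_n(F)$, and $G'=\GL_n(F)\times\GL_n(F)$ acts by $y\cdot(g_1,g_2)=\tran g_2yg_1$.

\subsection{Relative discrete series}
For a unitary character $\omega$ of the centre of $G$, let $L^2(X,\omega)$ be the space of $\omega$-equivariant functions that are square integrable modulo the centre. An irreducible unitary representation is \emph{relatively discrete} if it embeds in some $L^2(X,\omega)$.

\subsection{Infinitesimal characters}
If $F$ is archimedean, let $\ZZ$ be the centre of the enveloping algebra of $\GL_{2n}(F)$. Otherwise let $\ZZ$ be the part of the Bernstein centre of $\GL_{2n}(F)$ supported on finitely many components; in this case ``infinitesimal character'' means cuspidal support. In both cases $\ZZ$ has countable dimension and separates the points of the space $\mathfrak B$ of infinitesimal characters.

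An irreducible representation $\Pi$ of $G$ defines a point $\chi(\Pi)\in\mathfrak B$. For archimedean $F$, identify the complexified Lie algebras of $G$ and $\GL_{2n}(F)$. For nonarchimedean $F$, replace each member of the cuspidal support of $\Pi$ by the cuspidal support of its Jacquet--Langlands transfer. For an irreducible representation $\pi$ of $\GL_n(F)$, let $\chi'(\pi)\in\mathfrak B$ be the infinitesimal character of $\nu^{1/2}\pi\times\nu^{-1/2}\pi$. It determines the infinitesimal character of $\pi$.

For $z\in\ZZ$, the functions $z\circ\chi$ and $z\circ\chi'$ come from elements of the corresponding centres for $G$ and $\GL_n(F)$. We write $R(z)$ for their actions on $C_c^\infty(X)$ and, through the first factor of $G'$, on $C_c^\infty(X')$.

\section{Speh representations}\label{sec-speh}
Let $\Gen$ be the set of unitarizable representations of $\GL_n(F)$ of the form
\begin{equation}\label{eq-gen}
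\pi=\nu^{e_1}\delta_1\times\dots\times\nu^{e_r}\delta_r,\qquad e_i\in\R,\quad |e_i|\leq\tfrac12-\tfrac1{n^2+1},
\end{equation}
where the $\delta_i$ are unitary discrete series. Such a product is irreducible and generic, and it is unitarizable exactly when it is Hermitian. The set $\Gen$ contains $\Temp$. It also contains all local components of unitary cuspidal automorphic representations of $\GL_n$ over number fields \cite{LRS,MS}.

Let $\U(\delta,2)$ be the Langlands quotient of $\nu^{1/2}\delta\times\nu^{-1/2}\delta$. For $\pi$ as in \eqref{eq-gen}, let $\U(\pi,2)$ be the product of the $\nu^{e_i}\U(\delta_i,2)$. It is irreducible and unitarizable \cite{Ta,Vo}. If $D$ is split, put $\U_D(\pi)=\U(\pi,2)$.

If $D$ is not split, the Jacquet--Langlands character relation defines a homomorphism $\LJ$ from the Grothendieck group of $\GL_{2n}(F)$ to that of $G$. It commutes with twists and with induction from Levi subgroups with even blocks, and it kills representations induced from the other Levi subgroups. By \cite[\S3]{Ba08}, \cite{BR} and \cite{BHLS},
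\[
\LJ(\U(\pi,2))=\pm\,\U_D(\pi)
\]
for an irreducible unitary representation $\U_D(\pi)$ of $G$. In all cases
\begin{equation}\label{eq-UD}
\U_D(\pi)=\nu^{e_1}\U_D(\delta_1)\times\dots\times\nu^{e_r}\U_D(\delta_r),\qquad \chi(\U_D(\pi))=\chi'(\pi).
\end{equation}
For a character $\eta$ of $F^\times$ we have $\U_D(\eta)=\eta\circ\Nm$.

\begin{rmk}\label{rmk-list}
Let $F$ be nonarchimedean and $D$ nonsplit. Write a discrete series representation of $\GL_n(F)$ as $\delta=\St_m(\rho)$, with $\rho$ a cuspidal representation of $\GL_r(F)$ and $n=mr$. Let $\sigma^D$ denote the Jacquet--Langlands transfer of a discrete series representation $\sigma$. Applying $\LJ$ to the identity
\[
\U(\delta,2)=\nu^{1/2}\delta\times\nu^{-1/2}\delta-\St_{m+1}(\rho)\times\St_{m-1}(\rho)
\]
gives the following description.
\begin{enumerate}
\item If $n$ is even, then $\U_D(\delta)$ is the Langlands quotient of $\nu^{1/2}\delta^D\times\nu^{-1/2}\delta^D$. When $r$ is odd this product is irreducible, and is a complementary series.
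\item If $n$ is odd, then $\U_D(\delta)=\St_{m+1}(\rho)^D\times\St_{m-1}(\rho)^D$ is tempered. It is cuspidal when $m=1$.
\end{enumerate}
The representations in (2) are the building blocks of the classification in \cite{Ve26}.
\end{rmk}

\begin{rmk}
If $\pi\in\Temp$ has Langlands parameter $\phi$, then $\U(\pi,2)$ has Arthur parameter $\phi\otimes S_2$, where $S_2$ is the standard representation of $\mathrm{SL}(2,\C)$. These are exactly the $X$-distinguished parameters \cite[Example 1.3.2]{SV}. Thus \eqref{eq-main} is the decomposition of \cite[Conjecture 16.2.2]{SV}, extended from the split group to its inner forms.
\end{rmk}

\begin{lem}\label{lem-sep}
Let $\pi\in\Temp$ and $\pi_1\in\Gen$ satisfy $\chi'(\pi)=\chi'(\pi_1)$. If $F\neq\R$, then $\pi_1=\pi$. If $F=\R$, then $\pi_1$ is obtained from $\pi$ by multiplying some of the characters of $\GL_1(\R)$ among the $\delta_i$ by the sign character. In particular $\U_D(\pi_1)=\U_D(\pi)$, except possibly when $F=\R$ and $D$ is split.
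\end{lem}

\begin{proof}
The representations $\pi$ and $\pi_1$ have the same infinitesimal character. Over a nonarchimedean field, a generic representation is determined by its cuspidal support.

Over an archimedean field, the coordinates of the infinitesimal character of $\pi$ have real parts in $\frac12\Z$. Hence the exponents $e_i$ of $\pi_1$ lie in $\frac12\Z$, and so they vanish. A unitary character $z^a\bar z^b$ of $\C^\times$ is determined by $a$. A discrete series representation of $\GL_2(\R)$ contributes coordinates $it\pm m/2$ with $m\geq1$, and is determined by them. A unitary character of $\R^\times$ contributes one coordinate $it$, which determines it up to the sign character. For the last assertion, note that $\Nm$ is positive on $\mathbb H^\times$.
\end{proof}

\begin{lem}\label{lem-closed}
The set $\U_D(\Gen)$ is closed in the unitary dual of $G$.
\end{lem}

\begin{proof}
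Suppose that $\U_D(\pi_j)\to\Pi$. The infinitesimal character is continuous on the unitary dual, so the points $\chi'(\pi_j)$ stay in a compact set. After passing to a subsequence, we have $\pi_j=\nu^{s_{1,j}}\delta_1\times\dots\times\nu^{s_{r,j}}\delta_r$ with fixed $\delta_i$ and with $s_{i,j}\to s_i\in\C$. The product $\pi$ of the $\nu^{s_i}\delta_i$ is Hermitian and obeys the bound in \eqref{eq-gen}, so $\pi\in\Gen$. By \eqref{eq-UD} and the formula for induced characters, the characters of $\U_D(\pi_j)$ converge to that of $\U_D(\pi)$.

If $\Pi\not\cong\U_D(\pi)$, the density theorem gives $h\in C_c^\infty(G)$ that annihilates $\U_D(\pi)$ but not $\Pi$. Then
\[
\|\Pi(h)\|^2\leq\liminf_j\|\U_D(\pi_j)(h)\|^2\leq\lim_j\tr\U_D(\pi_j)(h^**h)=0,
\]
which is a contradiction.
\end{proof}

\section{Kloosterman integrals: structure of $L^2(X)$}\label{sec-kl}
Let $C$ be either of the two algebras. For $f\in C_c^\infty(X_n)$ and $a\in T$ define
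\[
\Omega_f(a)=\beta(a)^{d/2}\int_Nf(a\cdot u)\psi_N(u)^{-1}du,\qquad \beta(a)=\prod_{i=1}^n|a_i|^{(n+1-2i)/2}.
\]
This is a continuous function of $a$. We say that $f\in C_c^\infty(X)$ and $f'\in C_c^\infty(X')$ \emph{match} if $\Omega_f=\Omega_{f'}$. For either algebra, $f\mapsto\Omega_f$ maps $C_c^\infty(X_n^\circ)$ onto $C_c^\infty(T)$.

\subsection{Restriction to the mirabolic subgroup}
Let $\K=\K_n$ be the unitarily induced representation $\Ind_N^P\psi_N$.

\begin{prop}\label{prop-unfold}
The representation $\K$ is irreducible. There is a unitary $P$-isomorphism $L^2(X_n)\cong\K\otimes L^2(T)$, with $P$ acting trivially on $L^2(T)$, that sends $f\in C_c^\infty(X_n)$ to the continuous $L^2(T)$-valued function $p\mapsto\Omega_{R(p)f}$. The bounded operators on $L^2(X_n)$ that commute with $P$ are those of the form $1\otimes\mathsf A$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Put $u(\bv)=\sm1{\bv}01$ for a column $\bv\in C^{n-1}$, and let $V$ be the group of these matrices. Outside a null set, each $x\in X_n$ is uniquely $\diag(A,b)\cdot u(\bv)$ with $A\in X_{n-1}$ and $b\in F^\times$. The measure on $X_n$ is the product of the measures on $X_{n-1}$, $C^{n-1}$ and $F^\times$, multiplied by
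\[
\lambda(A,b)=|\Delta(A)|^{d/2}|b|^{-d(n-1)/2}.
\]
For a row $\xi\in C^{n-1}$ put
\begin{equation}\label{eq-hat}
\hat f(A,\xi,b)=\lambda(A,b)^{1/2}\int f(\diag(A,b)\cdot u(\bv))\,\psi(-\Trd\xi\bv)\,d\bv.
\end{equation}
The map $f\mapsto\hat f$ is unitary onto $L^2(X_{n-1}\times C^{n-1}\times F^\times)$. In this model $u(\bv)$ acts by multiplication by $\psi(\Trd\xi\bv)$, and $g\in G_{n-1}$ sends $\hat f$ to $\nu(g)^{d/4}\hat f(A\cdot g,\xi g,b)$.

The $G_{n-1}$-orbit of $e=(0,\dots,0,1)$ is open with null complement, and the stabilizer of $e$ is $P_{n-1}$. Hence $f\mapsto\big(p\mapsto\widehat{R(p)f}(\cdot,e,\cdot)\big)$ is a unitary isomorphism
\[
L^2(X_n)\cong\Ind_{P_{n-1}V}^{P_n}\big(L^2(X_{n-1})\otimes\psi_N|_V\big)\otimes L^2(F^\times).
\]
The factor $\nu^{d/4}$ is the square root of the modulus required by unitary induction. By Mackey's theorem, $\sigma\mapsto\Ind_{P_{n-1}V}^{P_n}(\sigma\otimes\psi_N|_V)$ preserves irreducibility. By induction in stages, it takes $\K_{n-1}$ to $\K_n$. This gives the irreducibility of $\K$ and the isomorphism.

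When the construction is iterated, the Fourier integrals combine to the integral over $N$, and the weights combine to $\beta(a)^{d/2}$. For $f\in C_c^\infty(X_n)$ these integrals converge absolutely, because $a\cdot N$ is closed. So the image of $f$ equals $\Omega_{R(p)f}(a)$ for almost all $(p,a)$. Since $f$ is a smooth vector, its image is a continuous function $P\to L^2(T)$; in the archimedean case this is Sobolev's lemma. As $\Omega_{R(p)f}(a)$ is jointly continuous, the two agree for every $p$. The last assertion is Schur's lemma.
\end{proof}

In the archimedean case, Sobolev's lemma also bounds $\|\Omega_f\|_{L^2(T)}$ by the $L^2$-norms of finitely many derivatives of $f$.

Now take $C=F\times F$. The Plancherel theorem for $\GL_n(F)$ reads
\[
L^2(X')=\int^\oplus_{\Temp}\pi\hat\otimes\pi\,d\mu(\pi),\qquad f'\mapsto(f'_\pi),
\]
because the contragredient of $\pi$ is $g\mapsto\pi(\tran g^{-1})$. For $f'\in C_c^\infty(X')$, the component $f'_\pi$ is a smooth vector, defined for every $\pi$. The Kirillov model identifies $(\pi\hat\otimes\pi)|_{P'}$ with $\K'$ \cite{JS,Be,Bar}. Fix a measurable family of such unitary identifications, and put $I_\pi(f')=f'_\pi(1)$. Up to a scalar of absolute value one, this is the Bessel distribution of $\pi$.

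Comparing with Proposition~\ref{prop-unfold} and using Schur's lemma, we obtain a unitary isomorphism
\begin{equation}\label{eq-bessel}
\B:L^2(T)\to L^2(\Temp,\mu),\qquad \B\Omega_{f'}(\pi)=I_\pi(f')\ \text{ for almost all }\pi.
\end{equation}

\subsection{The split algebra}\label{sec-split}
Let $D=M_2(F)$. After reordering the basis, $M_n(D)=M_{2n}(F)$, and in $n\times n$ blocks
\[
\begin{pmatrix}g_1&g_2\\g_3&g_4\end{pmatrix}^*=\begin{pmatrix}\tran g_4&-\tran g_2\\-\tran g_3&\tran g_1\end{pmatrix}.
\]
The group $G'$ is the block diagonal Levi subgroup of the upper parabolic subgroup $Q$. Put $n(Z)=\sm1Z01$ and $\bar n(Y)=\sm10Y1$. Let $\mathcal N$ be the space of strictly upper triangular $n\times n$ matrices. Define $\tau:C_c^\infty(X)\to C_c^\infty(X')$ by
\[
\tau f(y)=|\det y|^{(1-n)/2}\int f\begin{pmatrix}y&s\\0&\tran y\end{pmatrix}ds,
\]
where $s$ runs over the alternating matrices. The element $n(Z)$ adds $yZ-\tran Z\tran y$ to $s$, and $g=(g_1,g_2)\in G'$ sends $(y,s)$ to $(\tran g_2yg_1,\tran g_2sg_2)$. Therefore
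\begin{equation}\label{eq-tau}
\tau(R(n(Z)g)f)=\delta_Q^{1/2}(g)\,\nu(g_1)^{-1/2}\nu(g_2)^{1/2}\,R(g)\tau f.
\end{equation}
Put $\Lambda(f)=\Omega_{\tau f}$.

\begin{lem}\label{lem-root}
Let $f\in C_c^\infty(X)$.
\begin{enumerate}
\item We have $\Omega_f(a)=\int_{\mathcal N}\Lambda(R(\bar n(Y))f)(a)\,dY$ for all $a\in T$.
\item If the first $j-1$ columns of $Y\in\mathcal N$ vanish, $i<j$ and $t\in F$, then
\[
\Lambda\big(R(\bar n(Y)n(tE_{j-1,i}))f\big)=\psi(-tY_{ij})\,\Lambda(R(\bar n(Y))f),
\]
where $E_{j-1,i}$ is the elementary matrix.
\end{enumerate}
\end{lem}

\begin{proof}
Each element of $N$ is uniquely $n(Z)u\bar n(Y)$ with $Y,Z\in\mathcal N$ and $u\in N'$. The measure is the product measure, and $\psi_N$ takes the value $\psi_{N'}(u)$. The map $Z\mapsto aZ-\tran Za$ from $\mathcal N$ onto the alternating matrices has Jacobian $\prod|a_i|^{n-i}$. Hence $\int_{\mathcal N}f(a\cdot n(Z))dZ=\beta(a)^{-1}\tau f(a)$. Applying this to $R(u\bar n(Y))f$ and using \eqref{eq-tau} gives (1).

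For (2), put $Z=tE_{j-1,i}$. Then $YZ=0$, so $\bar n(Y)n(Z)\bar n(-Y)=\sm{1-ZY}Z01$. The matrix $1-ZY$ is upper unitriangular, and the sum of its superdiagonal entries is $-tY_{ij}$. Now apply \eqref{eq-tau}.
\end{proof}

\begin{lem}\label{lem-fl}
Let $F$ be nonarchimedean, with integers $\OO$ and residue field of order $q$, and let $\psi$ have conductor $\OO$. Let $f_0$ and $f_0'$ be the characteristic functions of $X\cap\GL_{2n}(\OO)$ and $\GL_n(\OO)$. Let $h$ and $h'$ be spherical Hecke operators for $\GL_{2n}(F)$ and $\GL_n(F)$ whose Satake transforms satisfy $\hat h'(c)=\hat h(q^{1/2}c\oplus q^{-1/2}c)$. Then $R(h)f_0$ and $R(h')f_0'$ match.
\end{lem}

\begin{proof}
Let $f$ be $\GL_{2n}(\OO)$-invariant and suppose that $\Lambda(R(\bar n(Y))f)\neq0$. If the first $j-1$ columns of $Y$ vanish, then Lemma~\ref{lem-root}(2), with $t\in\OO$, shows that column $j$ is integral. That column can then be replaced by zero without changing $R(\bar n(Y))f$. By induction on $j$, the matrix $Y$ is integral. Lemma~\ref{lem-root}(1) now shows that $f$ matches $\tau f$.

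Clearly $\tau f_0=f_0'$. By \eqref{eq-tau} and the Iwasawa decomposition, $\tau(R(h)f_0)$ is obtained from $f_0'$ by applying the constant term of $h$ along $Q$, twisted by $\nu^{-1/2}\otimes\nu^{1/2}$. The spherical Hecke algebras of the two factors of $G'$ act on $f_0'$ in the same way, because spherical Hecke functions are invariant under transposition. Hence $\tau(R(h)f_0)=R(h')f_0'$.
\end{proof}

\section{The Plancherel formula}\label{sec-main}
Proposition~\ref{prop-unfold} and \eqref{eq-bessel} give a unitary $P$-isomorphism
\begin{equation}\label{eq-iso}
L^2(X)\cong\K\otimes L^2(\Temp,\mu)=\int^\oplus_{\Temp}\K\,d\mu(\pi),\qquad f\mapsto(f_\pi),
\end{equation}
where $f_\pi(p)=\B\Omega_{R(p)f}(\pi)$ for $f\in C_c^\infty(X)$. We can now state the main result.

\begin{thm}\label{thm-main}
Let $F$ be a local field and let $D$ be a quaternion algebra over $F$. For almost every $\pi\in\Temp$, the action of $P$ on $\K$ extends to a representation $\Pi_\pi\cong\U_D(\pi)$ of $G$, in such a way that \eqref{eq-iso} is a $G$-isomorphism onto $\int^\oplus\Pi_\pi\,d\mu(\pi)$. In particular \eqref{eq-main} holds. For $f\in C_c^\infty(X)$ the corresponding Plancherel formula is
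\[
\|f\|^2_{L^2(X)}=\int_{\Temp}\ \int_{N\bs P}|\B\Omega_{R(p)f}(\pi)|^2\,dp\ d\mu(\pi).
\]
\end{thm}

\begin{proof}
We use Propositions~\ref{prop-centre}, \ref{prop-support}, \ref{prop-fourier} and \ref{prop-sign}, which are proved below. Every $f\in C_c^\infty(X^\circ)$ matches some $f'$ supported in the open cell of $X'$. By Proposition~\ref{prop-centre}, $R(z)f$ matches $R(z)f'$ for all $z\in\ZZ$. So \eqref{eq-bessel} gives
\begin{equation}\label{eq-eigen}
\B\Omega_{R(z)f}(\pi)=z(\chi'(\pi))\,\B\Omega_f(\pi),\qquad f\in C_c^\infty(X^\circ).
\end{equation}
The functions $\Omega_f$ that occur here are dense in $L^2(T)$.

We claim that $G$ commutes with the action of $L^\infty(\Temp,\mu)$ on \eqref{eq-iso}. For archimedean $F$ this is Proposition~\ref{prop-fourier}. For nonarchimedean $F$, the operator $R(z)$ is bounded on $L^2(X)$ and commutes with $G$. Hence it has the form $1\otimes\mathsf A$, and \eqref{eq-eigen} shows that $\B\mathsf A\B^{-1}$ is multiplication by $z\circ\chi'$. By Lemma~\ref{lem-sep}, countably many of these functions separate the points of $\Temp$. They therefore generate the von Neumann algebra $L^\infty(\Temp,\mu)$, and the claim follows.

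Consequently the action of $G$ is a direct integral of representations $\Pi_\pi$ on $\K$. For almost every $\pi$, the representation $\Pi_\pi$ extends the action of $P$, and so it is irreducible. Since $(R(z)f)_\pi=z(\chi(\Pi_\pi))f_\pi$, comparison with \eqref{eq-eigen} gives $\chi(\Pi_\pi)=\chi'(\pi)$ almost everywhere. Almost every $\Pi_\pi$ is weakly contained in $L^2(X)$. By Proposition~\ref{prop-support} and Lemma~\ref{lem-closed}, it is then $\U_D(\pi_1)$ for some $\pi_1\in\Gen$. Now \eqref{eq-UD} gives $\chi'(\pi_1)=\chi'(\pi)$. Lemma~\ref{lem-sep} finishes the proof, unless $F=\R$ and $D$ is split.

In that case write $\pi=\delta_1\times\dots\times\delta_r$. Let $t_i$ be the imaginary part of the coordinates of the infinitesimal character of $\delta_i$. For almost every $\pi$ the $t_i$ are distinct. Each irreducible subquotient of $\nu^{-1/2}\pi\times\nu^{1/2}\pi$ is then a product of irreducible subquotients of the $\nu^{-1/2}\delta_i\times\nu^{1/2}\delta_i$, and its Langlands data determine the factors. By Proposition~\ref{prop-sign}, $\U(\pi_1,2)$ is such a subquotient. If $\delta_i$ is a character, the only one-dimensional subquotient of $\nu^{-1/2}\delta_i\times\nu^{1/2}\delta_i$ is $\delta_i\circ\det$. So no sign change occurs in Lemma~\ref{lem-sep}, and $\pi_1=\pi$.
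\end{proof}

\begin{cor}\label{cor-disc}
An irreducible unitary representation $\Pi$ of $G$ is relatively discrete if and only if $\Pi\cong\U_D(\delta)$ for a discrete series representation $\delta$ of $\GL_n(F)$. In that case $\delta$ is unique, and $\Pi$ has multiplicity one in $L^2(X,\omega)$, where $\omega$ is its central character.
\end{cor}

\begin{proof}
Let $m$ be the multiplicity of $\Pi$ in $L^2(X,\omega)$, and let $O=\{\nu^{it}\Pi:t\in\R\}$. Multiplication by $|\Delta|^{it}$ shows that $m$ is constant along $O$. The space $L^2(X)$ is the direct integral of the spaces $L^2(X,\omega)$, and only finitely many members of $O$ have a given central character. So the spectral subspace of $L^2(X)$ attached to $O$ consists of $m$ copies of the direct integral over $O$ with its invariant measure.

By Theorem~\ref{thm-main}, this subspace is also the part of \eqref{eq-main} that lies over $\U_D^{-1}(O)$. That set is a finite union of orbits under the twists $\nu^{it}$. Such an orbit has positive Plancherel measure exactly when it consists of discrete series. Hence $m$ is the number of discrete series $\delta$ with $\U_D(\delta)\cong\Pi$. As $n\geq2$, Lemma~\ref{lem-sep} shows that $m\leq1$.
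\end{proof}

It remains to prove the four propositions. We prove the first two in characteristic zero, and extend them to positive characteristic in Section~\ref{sec-close}.

\subsection{A comparison of trace formulas}\label{sec-global}

\begin{prop}\label{prop-centre}
If $f\in C_c^\infty(X)$ and $f'\in C_c^\infty(X')$ are supported in the open cells and match, then $R(z)f$ and $R(z)f'$ match for every $z\in\ZZ$.
\end{prop}

Let $F$ have characteristic zero. Choose a number field $k$ with a place $v$ such that $k_v=F$, and with a real place $v_0\neq v$. Choose a quaternion algebra over $k$ that is $D$ at $v$ and $\mathbb H$ at $v_0$. We regard $G,X,G',X'$ as defined over $k$, write $\A$ for the ad\`eles, and put $[G]=G(k)\bs G(\A)$. We use three global facts.

\begin{enumerate}
\item[(G1)] The space $L^2([G])$ is a direct integral of representations unitarily induced from discrete automorphic representations of Levi subgroups (Langlands). The same holds for $\GL_n$.
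\item[(G2)] A discrete automorphic representation $\Pi$ of $G$, or of a factor of a Levi subgroup, has a discrete transfer $\widetilde\Pi$ to the split form, with $\LJ(\widetilde\Pi_w)=\pm\Pi_w$ at every place $w$ \cite{Ba08,BR}. The discrete representations of $\GL_M(\A)$ are the Langlands quotients $\U(\sigma,m)$ of $\nu^{(m-1)/2}\sigma\times\dots\times\nu^{(1-m)/2}\sigma$, with $\sigma$ cuspidal \cite{MW}.
\item[(G3)] A multiset of cuspidal automorphic representations of general linear groups is determined by the union of their Satake parameters at almost all places \cite[II, Theorem 4.4]{JS}.
\end{enumerate}

Call $\mathbf f\in C_c^\infty(X(\A))$ \emph{definite} if it is supported on matrices that are positive definite at $v_0$. For such $\mathbf f$ put
\[
\Theta_{\mathbf f}(g)=\sum_{x\in X(k)}\mathbf f(x\cdot g).
\]
Quaternionic Hermitian forms over $k$ of given rank are classified by their signatures. So the points $x$ that contribute lie in finitely many $G(k)$-orbits. Their stabilizers are anisotropic, being compact at $v_0$. Hence $\Theta_{\mathbf f}\in C_c^\infty([G])$.

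\begin{proof}[Proof of Proposition~\ref{prop-centre} in characteristic zero]
For either algebra, replacing $\psi$ by $\psi(\alpha\,\cdot)$ replaces $\Omega_f(a)$ by a constant multiple of $\Omega_{R(t)f}(at^{-2})$, where $t\in T$ and $t_i/t_{i+1}=\alpha$. Since $R(t)$ commutes with $R(z)$, we may assume that $\psi$ is the component at $v$ of a character of $k\bs\A$.

\emph{Step 1: the geometric sides.} Fix $a\in T(k)$ positive at $v_0$. Let $S$ be a finite set of places that contains $v$ and the archimedean places. We take $S$ so large that, outside $S$, the algebra and the character are unramified and the entries of $a$ are units.

Define $\mathbf f=\bigotimes f_w$ and $\mathbf f'=\bigotimes f_w'$ as follows. At $v$ take $f$ and $f'$. Outside $S$ take the functions of Lemma~\ref{lem-fl}; their Kloosterman integrals equal $1$ at $a$. At the other places of $S$ take matching functions supported in the open cells, with Kloosterman integrals equal to $1$ at $a$, and such that $\mathbf f$ is definite. Put
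\[
\Kl(\mathbf f)=\int_{[N]}\Theta_{\mathbf f}(u)\psi_N(u)^{-1}du,
\]
and define $\Kl(\mathbf f')$ in the same way, using $X'$ and $N'$. The support condition at $v_0$ means that only rational points of the open cell contribute. Unfolding, and using the product formula for $\beta$, we get
\begin{equation}\label{eq-geom}
\Kl(\mathbf f)=\sum_{b\in T(k)}\prod_w\Omega_{f_w}(b),\qquad \Kl(\mathbf f')=\sum_{b\in T(k)}\prod_w\Omega_{f'_w}(b).
\end{equation}
The sums are finite, because the minors of $b$ lie in $k$ and in a compact subset of $\A$. These formulas remain valid if the components away from $v_0$ are replaced by arbitrary test functions. Let $\mathcal H^S$ be the spherical Hecke algebra of $\GL_{2n}$ outside $S$, acting on $\mathbf f'$ through the map $h\mapsto h'$. Lemma~\ref{lem-fl} gives
\begin{equation}\label{eq-hecke}
\Kl(R(h)\mathbf f)=\Kl(R(h)\mathbf f'),\qquad h\in\mathcal H^S.
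\end{equation}

\emph{Step 2: the spectral sides.} By the Dixmier--Malliavin theorem \cite{DM}, $\mathbf f$ is a finite sum $\sum_iR(\varphi_i)\mathbf f_i$, with $\varphi_i\in C_c^\infty(G(\A))$ and $\mathbf f_i$ definite, all spherical outside $S$. For $z\in\ZZ+\C$, acting at $v$, and $h\in\mathcal H^S$, it follows that
\begin{align*}
\Kl(R(zh)\mathbf f)&=\sum_i\int_{[G]}R(zh)\Theta_{\mathbf f_i}(g)\,\mathcal P_i(g)\,dg,\\
\mathcal P_i(g)&=\int_{[N]}\sum_{\gamma\in G(k)}\varphi_i(u^{-1}\gamma g)\psi_N(u)^{-1}du.
\end{align*}
Both $\Theta_{\mathbf f_i}$ and $\mathcal P_i$ lie in $C_c^\infty([G])$.

Similarly, write $\mathbf f'$ as a finite sum of convolutions on $\GL_n(\A)$. The automorphic kernel of a convolution is the composite of two kernels. Integrating their outer variables over the compact space $[N']$ expresses $\Kl(R(zh)\mathbf f')$ as a finite sum of integrals $\int R(zh)\mathcal P'_i\cdot\mathcal P''_i$, with $\mathcal P'_i,\mathcal P''_i\in C_c^\infty([\GL_n])$.

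Let $\mathfrak C$ be the product, over $w\notin S$, of the sets of Hermitian Satake parameters of $\GL_{2n}(k_w)$ whose eigenvalues have absolute value at most $q_w^n$. Here $q_w$ is the order of the residue field. The space $\mathfrak C$ is compact, and the Satake transforms of $\mathcal H^S$ are dense in $C(\mathfrak C)$ by the Stone--Weierstrass theorem.

Consider the multisets of cuspidal automorphic representations of general linear groups, not necessarily unitary, that have total rank $2n$ and are unramified outside $S$. Each has an infinitesimal character at $v$ and Satake parameters outside $S$. Let $\Gamma$ be the set of points of $\mathfrak B\times\mathfrak C$ obtained in this way. It is $\sigma$-compact, since there are only countably many cuspidal representations up to twists by powers of $\nu$. By (G3), the projection $\Gamma\to\mathfrak C$ is injective. It is therefore a Borel isomorphism onto its image.

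By (G1) and (G2), the algebra $\ZZ\otimes\mathcal H^S$ acts through a point of $\Gamma$ on each representation in the decomposition of $L^2([G])$ that is unramified outside $S$. The same is true for $L^2([\GL_n])$, where each cuspidal $\sigma$ is replaced by the pair $\nu^{\pm1/2}\sigma$. The spectral theorem now gives finite complex measures $\mathsf m$ and $\mathsf m'$ on $\Gamma$ such that
\[
\Kl(R(zh)\mathbf f)=\int_\Gamma z\otimes\hat h\ d\mathsf m,\qquad \Kl(R(zh)\mathbf f')=\int_\Gamma z\otimes\hat h\ d\mathsf m'.
\]
These integrals converge absolutely because the vectors involved are smooth. By \eqref{eq-hecke}, the measures $\mathsf m$ and $\mathsf m'$ have the same image in $\mathfrak C$. Hence $\mathsf m=\mathsf m'$, and
\begin{equation}\label{eq-z}
\Kl(R(z)\mathbf f)=\Kl(R(z)\mathbf f'),\qquad z\in\ZZ.
\end{equation}

\emph{Step 3: isolating one orbit.} Fix $z$ and expand \eqref{eq-z} by \eqref{eq-geom}. As long as the support of $\Omega_{f_{v_0}}=\Omega_{f'_{v_0}}$ stays in a fixed compact set, only a fixed finite set of points $b$ can contribute. Choose this support so small that only $b=a$ does. Then \eqref{eq-z} becomes $\Omega_{R(z)f}(a)=\Omega_{R(z)f'}(a)$. By weak approximation the allowed points $a$ are dense in $T(F)$, and both sides are continuous.
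\end{proof}

\subsection{The support of the spectrum}

\begin{prop}\label{prop-support}
The representation $L^2(X)$ is weakly contained in $\U_D(\Gen)$.
\end{prop}

\begin{proof}[Proof in characteristic zero]
We keep the global notation. It suffices to treat the cyclic representation generated by a function $f_v\in C_c^\infty(X(F))$ supported in one $G(F)$-orbit. Choose $x_0\in X(k)$ in that orbit and positive definite at $v_0$, and let $H$ be its stabilizer.

Choose a finite place $v_1\neq v$, of odd residual characteristic, at which the algebra splits. Let $\rho$ be a unitary cuspidal representation of $\GL_n(k_{v_1})$. By \cite[\S8.3]{KT}, $\U(\rho,2)$ embeds in the space of functions on $X(k_{v_1})$ with compact support modulo the centre. Let $f_{v_1}\neq0$ be the restriction of a function in its image to one fibre of $|\Delta|$. This function has compact support. Complete $f_v\otimes f_{v_1}$ to a nonzero definite function $\mathbf f=\bigotimes f_w$ supported in $x_0\cdot G(\A)$.

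Let $G^0$ be the kernel of $\nu$ on $G(k_{v_1})$. Under $G^0$, the function $f_{v_1}$ generates a finite direct sum of irreducible constituents of $\U(\rho,2)|_{G^0}$, and the same is true of $\Theta_{\mathbf f}$. Two irreducible representations of $G(k_{v_1})$ that share a $G^0$-constituent are unramified twists of each other. So the spectral measure of $\Theta_{\mathbf f}$ is carried by representations $\Pi$ for which $\Pi_{v_1}$ is a twist of $\U(\rho,2)$.

The cuspidal support of such a twist shows that it is not unitarily induced from a proper Levi subgroup. By (G1), $\Pi$ is discrete. By (G2), $\widetilde\Pi=\U(\sigma,m)$ with $\sigma$ cuspidal on $\GL_{2n/m}$. Here $m\geq2$ because $\Pi_{v_1}$ is not generic, and $m\leq2$ because $\rho$ has rank $n$. Hence $\Pi_v=\U_D(\sigma_v)$ with $\sigma_v\in\Gen$. So the representation of $G(F)$ generated by $\Theta_{\mathbf f}$ is weakly contained in $\U_D(\Gen)$.

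Let $g$ range over a compact subset of $G(F)$. The rational points of $x_0\cdot G(\A)$ form one $G(k)$-orbit, so unfolding gives
\[
\langle R(g)\Theta_{\mathbf f},\Theta_{\mathbf f}\rangle=\int_{H(k)\bs G(\A)}\mathbf f(x_0\cdot yg)\sum_{x\in x_0\cdot G(k)}\overline{\mathbf f(x\cdot y)}\,dy.
\]
Consider the $G$-invariant function $\ell(x_0,x)=\langle x_0,x^{-1}\rangle+\langle x,x_0^{-1}\rangle-2n$. If $x$ contributes to the integral, then $\ell(x_0,x)=\ell(x_0\cdot y,x\cdot y)$ is an element of $k$ that lies in a fixed compact set away from $v_0$. At $v_0$ it is as small as we like, provided that the support of $f_{v_0}$ is small. The product formula then forces $\ell(x_0,x)=0$.

At $v_0$ both matrices are positive definite. Thus $x_0^{-1}x$ is diagonalizable with positive eigenvalues $\lambda_i$, and $\ell(x_0,x)=\sum(\lambda_i+\lambda_i^{-1}-2)$. Hence $x=x_0$. It follows that on the given compact set
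\[
\langle R(g)\Theta_{\mathbf f},\Theta_{\mathbf f}\rangle=c\,\langle R(g)f_v,f_v\rangle,
\]
where $c>0$ does not depend on $g$. The compact set was arbitrary, so the proposition follows.
\end{proof}

\subsection{Positive characteristic}\label{sec-close}
The arguments of this section prove Theorem~\ref{thm-main} in characteristic zero without using the present subsection. Now let $F$ have characteristic $p>0$. Let $\varpi$ be a uniformizer, let $\OO_D$ be a maximal order, and put $K_l=1+\varpi^lM_n(\OO_D)$.

For every $M$ there are a $p$-adic field $\tilde F$, a quaternion algebra $\tilde D$ over it, and compatible isomorphisms
\[
\OO_F/\varpi^M\cong\OO_{\tilde F}/\tilde\varpi^M,\qquad \OO_D/\varpi^M\cong\OO_{\tilde D}/\tilde\varpi^M
\]
that match the uniformizers and commute with conjugation. A test function $f$ on $X$, $X'$, $G$ or $G'$ has its support in matrices with entries in $\varpi^{-c}\OO_C$, and depends only on the entries modulo $\varpi^c$, for some $c$. So for large $M$ it has a counterpart $\tilde f$ over $\tilde F$. Choose $\tilde\psi$ with the same conductor as $\psi$, and corresponding to $\psi$ on a large fractional ideal. We use two facts.

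\begin{enumerate}
\item[(C1)] Fix finitely many test functions and a compact subset of $T$. For large $M$, the passage to $\tilde F$ preserves their $L^2$-norms, the convolutions $R(h)f$, and the Kloosterman integrals on that compact set.
\item[(C2)] Fix $l$. For large $M$, the map $h\mapsto\tilde h$ is a $*$-isomorphism of Hecke algebras of level $l$, for the groups $\GL_j(F)$ with $j\leq2n$ and $\GL_j(D)$ with $j\leq n$. The induced bijections on irreducible representations with fixed vectors of level $l$ respect cuspidality, square integrability, unramified twists, parabolic induction, Langlands quotients, and the Jacquet--Langlands correspondence for discrete series.
\end{enumerate}

Fact (C1) is elementary. Each integral is taken over a bounded set, and its integrand depends only on finitely many polynomials in the entries and their conjugates, modulo a fixed power of $\varpi$. After clearing denominators, it is a finite sum computed in $\OO_C/\varpi^M$.

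Fact (C2) is due to Kazhdan \cite{Ka} and Badulescu \cite{Ba02}; see also \cite{BHLS,ABPS}. A given level involves only finitely many discrete series up to unramified twist. So one value of $M$ serves for all of them and, after increasing $l$, for their transfers. By \eqref{eq-UD} and Remark~\ref{rmk-list}, the bijections then respect $\chi$, $\chi'$ and $\pi\mapsto\U_D(\pi)$.

\begin{proof}[Proof of Propositions~\ref{prop-centre} and \ref{prop-support} in characteristic $p$]
Let $f,f',z$ be as in Proposition~\ref{prop-centre} and let $a\in T$. Choose $l$ so that $f$, $f'$ and $z$ have level $l$. Then $R(z)f=R(h)f$ and $R(z)f'=R(h')f'$, where $h$ and $h'$ are the central elements of the Hecke algebras of level $l$ defined by $z$. By (C2), $\tilde h$ and $\tilde h'$ are defined in the same way by a single element $\tilde z$. The functions $\Omega_f$ and $\Omega_{f'}$ have compact support, so (C1) shows that $\tilde f$ and $\tilde f'$ match. Proposition~\ref{prop-centre} over $\tilde F$, together with (C1), gives $\Omega_{R(z)f}(a)=\Omega_{R(z)f'}(a)$.

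Next let $f\in C_c^\infty(X)$ and $h\in C_c^\infty(G)$ have level $l$. By (C1), Theorem~\ref{thm-main} over $\tilde F$, and (C2),
\[
\|R(h)f\|=\|R(\tilde h)\tilde f\|\leq\sup_{\tilde\pi}\|\U_{\tilde D}(\tilde\pi)(\tilde h)\|\,\|\tilde f\|=\sup_{\pi}\|\U_D(\pi)(h)\|\,\|f\|,
\]
where the suprema are over tempered representations. This is the weak containment asserted in Proposition~\ref{prop-support}.
\end{proof}

\subsection{Archimedean fields}
Let $F$ be $\R$ or $\C$. The operators $R(z)$ are now unbounded, and over $\R$ they do not separate tempered representations. We use Fourier transforms in their place.

\begin{prop}\label{prop-fourier}
The action of $L^\infty(\Temp,\mu)$ on \eqref{eq-iso} commutes with $G$.
\end{prop}

\begin{proof}
Let $\eta$ be a unitary character of $F^\times$. For either algebra $C$, define an operator $\mathcal G_n$ on $L^2(X_n)$ by $\mathcal G_nf(x')=\int_{X_n}\mathsf k_n(x,x')f(x)\,dx$, using the invariant measure and the kernel
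\[
\mathsf k_n(x,x')=\eta\Big(\frac{\Delta(x)}{\Delta(x')}\Big)\Big|\frac{\Delta(x)}{\Delta(x')}\Big|^{\kappa_n/2}\psi(\langle x,x'^{-1}\rangle).
\]
This is the Fourier transform of $J_n$, transported to $L^2(X_n)$, followed by inversion and conjugated by $\eta\circ\Delta$. So it is unitary. Its kernel is invariant, so it commutes with $G_n$. By Proposition~\ref{prop-unfold}, $\mathcal G_n=1\otimes\mathsf A_n$ for an operator $\mathsf A_n$ on $L^2(T)$. We show that $\mathsf A_n$ is independent of $C$ up to sign.

Write $x=\diag(A,b)\cdot u(\bv)$ and $x'=\diag(A',b')\cdot u(\bv')$, and put $\mathbf w=\bv-\bv'$. Then
\[
\langle x,x'^{-1}\rangle=\langle A,A'^{-1}\rangle+b/b'+\mathbf w^*A\mathbf w/b'.
\]
With $\lambda$ as in \eqref{eq-hat}, it follows that $\lambda(A,b)^{1/2}\lambda(A',b')^{1/2}\mathsf k_n(x,x')$ equals
\[
\mathsf k_{n-1}(A,A')\cdot\Big\{|\Delta(A)|^{d/2}|b'|^{-d(n-1)/2}\,\psi(\mathbf w^*A\mathbf w/b')\Big\}\cdot\mathsf k_1(b,b').
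\]
Apply Fubini's theorem to compactly supported functions of $(A,\bv,b)$. It shows that $\mathcal G_n$ is the composite of three operators: $\mathcal G_1$ in the variable $b$, then convolution in $\bv$ with the term in braces, then $\mathcal G_{n-1}$ in the variable $A$.

By the formula for the Fourier transform of a Gaussian, the convolution is unitary and acts on $\hat f$ as multiplication by $\epsilon^{n-1}\psi(-b'\xi A^{-1}\xi^*)$. Here $\epsilon$ is the Weil index of any nonzero multiple of the norm form of $C$. It is $-1$ for $\mathbb H$ and $1$ in the other cases. For $\xi=e$ and $A=\diag(a_1,\dots,a_{n-1})\cdot u$ with $u\in N_{n-1}$, we have $\xi A^{-1}\xi^*=1/a_{n-1}$. This function of $A$ is $P_{n-1}$-invariant. The construction in Proposition~\ref{prop-unfold} therefore gives
\[
\mathsf A_n=\epsilon^{n-1}(\mathsf A_{n-1}\otimes1)\circ\psi(-a_n/a_{n-1})\circ(1\otimes\mathcal G_1).
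\]
Since $\mathsf A_1=\mathcal G_1$ does not depend on $C$, neither does $\epsilon^{n(n-1)/2}\mathsf A_n$.

For $C=F\times F$, the Godement--Jacquet functional equation \cite{GJ} says that $\B\mathsf A_n\B^{-1}$ is multiplication by $\gamma(\frac12,(\pi\otimes\eta)^\vee,\psi)$. So multiplication by this function on \eqref{eq-iso} commutes with $G$. It remains to check that these functions, for $\eta$ in a countable dense set, separate the points of $\Temp$.

By continuity in $\eta$ and analytic continuation in $s$, they determine all of the factors $\gamma(s,\pi^\vee\otimes\eta,\psi)$. Since $\pi$ is tempered, they then determine the factors $L(s,\pi^\vee\otimes\eta)$. Over $\C$, twisting by $(z/\bar z)^M$ with $M$ large reveals the exponent $a$ of each character $z^a\bar z^b$ in $\pi^\vee$. Over $\R$, the factor $L(s,\pi^\vee)$ is a product of factors $\Gamma_\R(s+c)$, and determines the multiset of shifts $c$. A character contributes one shift, with real part $0$ or $1$ according to its sign. A discrete series representation of $\GL_2(\R)$ contributes the pair $it+m/2$, $it+m/2+1$ with $m\geq1$. Removing such pairs, starting with the largest real part, recovers $\pi^\vee$.
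\end{proof}

\begin{prop}\label{prop-sign}
Let $F=\R$ and let $D$ be split. For almost every $\pi$, the Harish-Chandra module of the fibre $\Pi_\pi$ of \eqref{eq-iso} is a subquotient of that of $\nu^{-1/2}\pi\times\nu^{1/2}\pi$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec-split}. By the Sobolev bound, $\|\Lambda(f)\|_{L^2(T)}$ is at most a Schwartz seminorm of $f$. We claim that for every $M$ there is a Schwartz seminorm $\mathsf q$ such that
\[
\|\Lambda(R(\bar n(Y))f)\|_{L^2(T)}\leq(1+\|Y\|)^{-M}\mathsf q(f),\qquad Y\in\mathcal N,\ f\in C_c^\infty(X).
\]
We prove this for those $Y$ whose first $j-1$ columns vanish, by descending induction on $j$. The case $j=n+1$ is the Sobolev bound, and the case $j=2$ is the claim.

Write $Y=Y_j+Y_{>j}$, where $Y_j$ is supported in column $j$. Apply the inductive hypothesis to $Y_{>j}$ and $R(\bar n(Y_j))f$. Schwartz seminorms grow polynomially under translation, so we obtain a bound
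\[
(1+\|Y_{>j}\|)^{-M}(1+\|Y_j\|)^{M'}\mathsf q'(f)
\]
for some $M'$ and $\mathsf q'$. Differentiating Lemma~\ref{lem-root}(2) in $t$ shows that multiplication by an entry of $Y_j$ amounts to replacing $f$ by a derivative. Doing this $M+M'$ times completes the induction.

The integral in Lemma~\ref{lem-root}(1) thus converges absolutely in $L^2(T)$. By \eqref{eq-bessel} and Fubini's theorem, for each $f\in C_c^\infty(X)$ and almost all $(\pi,p)$,
\begin{equation}\label{eq-fpi}
f_\pi(p)=\int_{\mathcal N}I_\pi\big(\tau(R(\bar n(Y)p)f)\big)\,dY.
\end{equation}
Let $K$ be a maximal compact subgroup of $G$. Let $\mathcal D\subset C_c^\infty(X)$ be a $(\mathfrak g,K)$-submodule of countable dimension that is dense in $L^2(X)$. For almost every $\pi$, the map $f\mapsto f_\pi$ is a nonzero $(\mathfrak g,K)$-map from $\mathcal D$ to the irreducible representation $\Pi_\pi$, and \eqref{eq-fpi} holds for all $f\in\mathcal D$ and almost all $p$.

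By \eqref{eq-tau}, sending $f$ to the function $g\mapsto(\tau(R(g)f))_\pi$ defines a $(\mathfrak g,K)$-map from $\mathcal D$ to $\nu^{-1/2}\pi\times\nu^{1/2}\pi$. By \eqref{eq-fpi}, its kernel is contained in the kernel of $f\mapsto f_\pi$. The proposition follows.
\end{proof}

\end{document}
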